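\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\m}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{\lVert #1\rVert_{\rm tri}}
\newcommand{\la}{\lessapprox}

\title[A cubic threshold for odd viscosity]{A cubic threshold for global regularity of Navier--Stokes equations with odd viscosity on rectangular three-tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the three-dimensional Navier--Stokes equation with the odd-viscous term $\alpha\partial_3\curl u$ on a torus with arbitrary periods. A global strong solution exists once the ratio of odd to ordinary viscosity exceeds, up to a logarithmic factor, the cube of the normalized size of the datum and the force. The datum need only lie in $H^{2/3}$, and the force may depend on time. The previous exponent was $9876/719\approx13.7$, for $H^2$ data and a fixed steady force on the cubic torus. We also obtain a polynomial threshold on balls of the critical space $H^{1/2}$, and show that the forced problem has no threshold below that regularity. The proof replaces the arithmetic of resonances by a Loomis--Whitney estimate for nearly resonant triads. We do not determine the optimal exponent.
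\end{abstract}
\maketitle

\section{The equation and the main results}
A fluid whose constituents spin about a common axis can have a viscosity tensor with an antisymmetric part. This odd viscosity dissipates nothing. In three dimensions it carries dispersive waves, which impede the turbulent cascade \cite{deWit}. Li, Li and Sun \cite{LLS} recently proved that enough odd viscosity rules out singularities. We ask how much is enough, and for which data, forces and periods.

Fix a torus $\mathbb T=\prod_{i=1}^3\R/\ell_i\mathbb Z$. All fields are real, divergence free and of mean zero, and $\norm u_s^2=\sum_{k\ne0}|k|^{2s}|\widehat u_k|^2$. With $\nu>0$, $\alpha\in\R$ and the Leray projector $\PP$, the equation is
\begin{equation}\label{eq:main}
 \partial_tu+\PP(u\cdot\nabla u)=\nu\Delta u+\alpha\,\partial_3\curl u+f,\qquad u(0)=u_0 .
\end{equation}
We measure the datum and the force together by
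\[
 \mu_s=\nu^{-1}\norm{u_0}_s+\nu^{-3/2}\sup_{t\ge0}\Big(\int_t^{t+1/\nu}\norm f_{s-1}^2\Big)^{1/2}.
\]
Let $\bar\mu_s\le\mu_s$ be the same quantity for the vertical averages of the horizontal components of $u_0$ and $f$. In the next two theorems $C$ depends only on the periods.

\begin{theorem}[Cubic threshold]\label{thm:cubic}
Let $s\ge1/2$, and suppose that
\[
 |\alpha|/\nu\ge C(1+\mu_s)^{\max\{3,\,2/s\}}\log^C(e+\mu_s).
\]
Then \eqref{eq:main} has a unique global strong solution
\[
 u\in C([0,\infty);H^{1/2})\cap L^2_{\rm loc}([0,\infty);H^{3/2}).
\]
Both $\norm{u(t)}_{1/2}$ and $\int_t^{t+1}\norm u_{3/2}^2$ are bounded in $t$. If moreover $\mu_2<\infty$, the same statements hold with $H^2,H^3$ in place of $H^{1/2},H^{3/2}$.
\end{theorem}

The exponent is $3$ for $s\ge2/3$ and $4$ in the critical case $s=1/2$. The theorem follows at once from a finer statement, in which the cube falls only on the energy norm.

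\begin{theorem}[Separate dependence on three norms]\label{thm:fine}
Let $1/2\le s\le1$ and
\[
 R=1+\mu_0^3+\mu_{1/2}^2+\bar\mu_s^{2/s}.
\]
The conclusions of Theorem~\ref{thm:cubic} hold whenever $|\alpha|/\nu\ge CR\log^C(e+R)$.
\end{theorem}

An elementary example shows that the range $s\ge1/2$ cannot be enlarged.

\begin{proposition}[No threshold below $H^{1/2}$]\label{prop:fail}
Let $s<1/2$, $\nu>0$ and $\alpha\in\R$. For $u_0=0$ there are forces with $\mu_s$ arbitrarily small for which \eqref{eq:main} has no global strong solution.
\end{proposition}

\subsection{Contributions and proof strategy}
The closest earlier results are \cite[Theorems 1.1 and 1.2]{LLS}. They concern the cubic torus, $\norm{u_0}_2\le\mu\nu$, and a steady force with $\norm f_2\le\phi\nu^2$. The sufficient ratio found there is $C_{\phi,\epsilon}(1+\mu)^{9876/719+\epsilon}$. A second bound, of order $(1+\mu)^{1719/719}\phi^{3+o(1)}$, applies when $\phi\gtrsim(1+\mu)^{24}$. In that setting Theorem~\ref{thm:cubic} gives the sufficient ratio
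\[
 C(1+\mu+\phi)^3\log^C(e+\mu+\phi)\qquad\text{for all }\mu,\phi\ge0 ,
\]
which improves both. Our constants are not explicit, so the numerical small-data regions of \cite[Theorem 1.3]{LLS} are not superseded.

To describe the proof, take $\nu=1$ and $q=|\alpha|$, and consider modes of frequency $N$ and vertical frequency $n$. One horizontal step in the lattice changes the three-wave phase $\Phi$ by $O(n)$. We never resolve phases more finely than this, so no arithmetic enters. The main estimate, Proposition~\ref{prop:static}, shows that the interactions with $|\Phi|\lesssim n$ define a trilinear form of norm $Nn^{1/2}$, up to logarithms. This is no larger than the nonlinearity of the one-dimensional Burgers equation, and the kinetic energy controls it. The geometric difficulty is that the three group velocities become collinear along a curve of triangle shapes. We compute that curve in Section~\ref{sec:geo}.

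The other interactions oscillate in time and are treated perturbatively. The vertical average is controlled by the two-dimensional enstrophy identity. With suitable $q$-dependent weights, these facts turn the theorem into a small-data statement.

\subsection{Resonant averaging and multilinear estimates}
The splitting into slow and fast modes comes from the theory of rotating fluids, in particular Babin--Mahalov--Nicolaenko \cite{BMN} and Gallagher \cite{Gal}. Arithmetic counts of resonances were used for rotation by Kishimoto--Yoneda \cite{KY}, and for odd viscosity in \cite{LLS}. We use Waleffe's helical coefficients \cite{Wal}, and the observation in \cite{LLS} that the coefficient of a slow output is divisible by the phase.

Nonlinear Loomis--Whitney inequalities are due to Bennett--Carbery--Wright \cite{BCW} and Bejenaru--Herr--Tataru \cite{BHT}. Kinoshita--Schippa \cite{KS} applied them on a lattice, to the periodic Zakharov--Kuznetsov equation. We use Duncan's weighted algebraic version \cite{Dun}. The decomposition in time frequency follows Bourgain \cite{Bou}. Its combination with energy estimates and a frequency-dependent time scale is modeled on Ionescu--Kenig--Tataru \cite{IKT}, and our weights are in the spirit of the $I$-method \cite{CKSTT}.

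\subsection{The role of the exponents}
The natural conjecture is that $|\alpha|/\nu\ge C\mu_{1/2}^2$ suffices. Fields of size $q$ that are concentrated at horizontal scale $1/q$ and vary on vertical scale one have $\mu_{1/2}^2\sim q$. For them convection, dissipation and dispersion are comparable, which suggests that the exponent $2$ cannot be lowered. We prove neither the conjecture nor its sharpness. Theorem~\ref{thm:fine} gives the conjectured bound, up to logarithms, when $\mu_0\lesssim\mu_{1/2}^{2/3}$ and $\bar\mu_1\lesssim\mu_{1/2}$. For $\alpha=0$, blowup with a smooth time-dependent force has recently been constructed \cite{OAI,LR}. We do not use that result.

\section{Notation and the helical basis}
By scaling we take $\nu=1$ and $\ell_i\le2\pi$, which changes each $\mu_s$ by a bounded factor. Nonzero components of a frequency then have modulus at least one. Reflection in $x_1$ reverses $\alpha$, so we take $\alpha=q$ large and positive. Constants in $\lesssim$ and $\sim$ depend only on the periods, and $X\la Y$ means $X\le C(\log q)^CY$. We fix a large constant $A_0$, then a small constant $\eta$, then a large constant $C_1$.

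Write $k=(k^h,z)$. A frequency is \emph{fast} if $z\ne0$ and \emph{slow} if $z=0$. For $\sigma=\pm1$ put $\lambda=\sigma|k|$, and choose unit vectors with $ik\times h_\sigma(k)=\lambda h_\sigma(k)$ and $h_\sigma(-k)=\overline{h_\sigma(k)}$. The operator $\partial_3\curl$ multiplies $h_\sigma(k)e^{ik\cdot x}$ by $iz\lambda$. We expand fast modes in this basis. We expand slow modes in the \emph{horizontal} and \emph{vertical} polarizations $ie_3\times k/|k|$ and $e_3$, and re-expand them in helicities when convenient. The \emph{profile} $a$ of a field is its family of coefficients multiplied by $e^{-iqz\lambda t}$.

A \emph{triad} is a triple $k_1+k_2+k_3=0$ with signs $\sigma_i$. With indices modulo three, put
\[
 \Phi=\sum z_i\lambda_i,\qquad c_i=\lambda_{i+1}-\lambda_{i+2},\qquad
 \m=k_1\times k_2,\qquad D=|\m|,\qquad J=\m\cdot e_3 .
\]
Then
\begin{equation}\label{eq:phase}
 \Phi=z_{i+1}c_i-z_ic_{i+1}\qquad(i=1,2,3).
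\end{equation}
The pairing of $u\cdot\nabla u$ with a test field is a sum over triads of terms $\mathsf Ce^{iq\Phi t}a_1a_2a_3$. The test field sits at the \emph{output} vertex $o$, and we symmetrize in the two inputs. The divergence form of the nonlinearity gives $|\mathsf C|\lesssim|k_o|$. The form $\curl u\times u$ gives
\begin{equation}\label{eq:coef}
 \mathsf C=\tfrac12c_o\det(h_1,h_2,h_3),\qquad
 |\det(h_1,h_2,h_3)|=\frac{D\,|\lambda_1+\lambda_2+\lambda_3|}{2\sqrt2\,|\lambda_1\lambda_2\lambda_3|}.
\end{equation}
For the second identity, take $h_i=(\m\times k_i/\lambda_i+i\m)/(\sqrt2D)$.

A \emph{block} $b$ is a set of modes of one polarization with $N_b\le|k|<2N_b$ and, in the fast case, $n_b\le|z|<2n_b$. Here $N_b,n_b\ge1$ are dyadic, and $n_b=1$ for slow blocks. We order a triple of blocks so that $N_1\ge N_2\ge N_3$, and set
\begin{gather*}
 N=N_1,\quad K=N_3,\quad A=N/K,\quad n=\max n_i,\quad n_*=\min n_i,\\
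 \gamma=\max(n_i/N_i),\qquad \Lambda=N^2+qn,\qquad \Lambda_b=N_b^2+qn_b .
\end{gather*}
We only consider triples that contain a triad, so $N_2\ge N/2$. Note that $\max\{n/N,1/K\}\le\gamma\le\min\{1,n/K\}$. Unless all three blocks are slow, at least two vertices are fast with $|z_i|\sim n$.

A triad is \emph{like} if $\sigma_1=\sigma_2$, and then $|c_3|\le|k_3|$. Otherwise it is \emph{unlike}, and $|\sum\lambda_i|\le2|k_3|$. Put $\Omega=NK$ in the first case and $\Omega=N^2$ in the second. Then
\begin{equation}\label{eq:size}
 |\det(h_1,h_2,h_3)|\lesssim\frac D\Omega,\qquad |\mathsf C|\lesssim\frac DK,\qquad
 |\mathsf C|\lesssim\frac DN\ \text{ if $o=3$ or the triad is unlike.}
\end{equation}

\section{Nearly resonant triads and their geometry}\label{sec:geo}
In this section the $k_i$ are real vectors with $|k_1|\sim|k_2|\sim N$, $|k_3|\sim K\le N$ and $\max|z_i|\sim n>0$.

\subsection{Group velocities and shapes}
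The gradient of $z_i\lambda_i$ is $v_i=\lambda_ie_3+\kappa_ik_i$, where $\kappa_i=z_i/\lambda_i$. It is even and Lipschitz in $k_i$. Moreover $|v_i^h|\le|z_i|$ and $|k_i|\le|v_i\cdot e_3|\le2|k_i|$. Transversality is measured by
\begin{equation}\label{eq:G}
 G=(v_1-v_3)\times(v_2-v_3)=\Sigma\,\m-e_3\times\sum c_i\kappa_ik_i,\qquad
 \Sigma=\sum\kappa_i\kappa_{i+1}.
\end{equation}
In particular
\begin{equation}\label{eq:Gcomp}
 |G|\lesssim\Omega,\qquad G\cdot e_3=\Sigma J,\qquad G\cdot k_1=(c_2\kappa_2-c_3\kappa_3)J .
\end{equation}
Put $V=\sum\lambda_ik_i$, so that $\Phi=V\cdot e_3$ and $k_i\times V=c_i\m$. Define
\begin{gather*}
 p=\sum\lambda_i,\qquad r=\lambda_1\lambda_2\lambda_3,\qquad d=\sum\lambda_i^2-2\sum\lambda_i\lambda_{i+1},\\
 x=-pd/r,\qquad y=12D^2/d^2,\qquad P=x-6-(12-x)y .
\end{gather*}
Here $d<0$ if the three signs agree, by the triangle inequality, and $d>0$ otherwise. Heron's formula and the law of cosines give
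\begin{equation}\label{eq:heron}
 4D^2=pr(x-8),\qquad 4|V|^2=d^2(1-y).
\end{equation}

The \emph{shape} of a triad is $(\epsilon,\chi)=(\lambda_3/\lambda_1,\ k_1\cdot k_3/(\lambda_1\lambda_3))$. Shapes range over a compact set with $|\chi|\le1$, on which $\lambda_2/\lambda_1=\pm(1+2\epsilon\chi+\epsilon^2)^{1/2}$ stays away from zero. The functions $x,y,P$ depend only on the shape and on this sign. They extend analytically across $\epsilon=0$, where
\begin{equation}\label{eq:corner}
\begin{array}{lllll}
 \text{like:}& d/(\lambda_1\lambda_3)=-4,& x=8,& y=\frac34(1-\chi^2),& P=3\chi^2-1;\\[2pt]
 \text{unlike:}& d/\lambda_1^2=4,& x=4(1-\chi),& y=0,& P=-2-4\chi .
\end{array}
\end{equation}
By compactness $|d|\sim\Omega$. Also $y=1$ only at the \emph{equilateral} shape $\lambda_1=\lambda_2=\lambda_3$.

\begin{lemma}[Horizontal transversality]\label{lem:Sigma}
There is $\eta_0>0$ such that $|\Sigma|\gtrsim n^2/N^2$ if $|\Phi|\le\eta_0nK$. If the three signs agree, no condition on $\Phi$ is needed.
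\end{lemma}
\begin{proof}
We have $r\Sigma=\mathcal Q(z):=\sum\lambda_{i+2}z_iz_{i+1}$. On the plane $\sum z_i=0$ this quadratic form has coefficients $O(N)$ and discriminant $d$, and $\mathcal Q(c)=r(x-9)$. If the signs agree it is definite, so $|\mathcal Q(z)|\gtrsim|d|n^2/N\sim Kn^2$.

Otherwise $\max|c_i|\sim N$, and \eqref{eq:phase} gives $z=\theta c+O(|\Phi|/N)$ with $|\theta|\sim n/N$. In this case $pr\le0$, so $x\le8$ by \eqref{eq:heron}; if $p=0$, then $x=0$. Hence $|\mathcal Q(z)|\ge\theta^2|r|-Cn|\Phi|\gtrsim Kn^2$. In both cases divide by $|r|\sim N^2K$.
\end{proof}

\begin{lemma}[Triads in a steep plane]\label{lem:steep}
If $|J|\le\frac23D$ and $|\Phi|\le3\eta D$, then $D\lesssim n\Omega/N$ and $|\mathsf C|\lesssim|z_o|+|\Phi|/N$.
\end{lemma}
\begin{proof}
We have $D\lesssim|\m^h|\lesssim nK+|z_3|N$. This gives the first bound unless the triad is like and $A\ge A_0$. In that case \eqref{eq:phase} gives $|z_3|N\lesssim nK+|\Phi|$, and we absorb $|\Phi|$. Next choose $j\ne o$ with $|z_j|\sim n$. Then \eqref{eq:phase} gives $n|c_o|\lesssim N|z_o|+|\Phi|$. Use \eqref{eq:coef} and \eqref{eq:size}.
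\end{proof}

\subsection{The curve of degenerate shapes}
\begin{lemma}\label{lem:curve}
If $z_i=\theta c_i$ for all $i$, then $G\cdot\m=\theta^2d^2P/8$. At every zero of $P$ other than the equilateral shape, $|\chi|<1$ and $\nabla P\ne0$.
\end{lemma}
\begin{proof}
We have $\Sigma=\theta^2(x-9)$ and $c_i^2=d+2p\lambda_i-3\lambda_i^2$. The law of cosines gives
\[
 (e_3\times k_i)\cdot\m=z_i\,k_i\cdot k_{i+1}-z_{i+1}\lambda_i^2
 =-\tfrac\theta2\big(pd+(2p^2-d)\lambda_i-4p\lambda_i^2\big).
\]
Insert these in \eqref{eq:G}, and use
\[
 \sum\lambda_i^{-1}=\frac{p^2-d}{4r},\qquad \sum\lambda_i^2=\frac{p^2+d}2,\qquad \sum\lambda_i^3=\frac{p^3+3pd}4+3r .
\]
The result is
\[
 G\cdot\m=\frac{\theta^2}{8r}\big(3p^3d^2-pd^3+60p^2dr-6d^2r+288pr^2\big)=\frac{\theta^2d^2P}8 .
\]

For $\epsilon=0$ the second assertion follows from \eqref{eq:corner}. Let $\epsilon\ne0$. If $D=0$, then $x\in\{0,8\}$ and $P\in\{-6,2\}$. Thus at a zero of $P$ the numbers $D,p,x,y$ and $12-x$ are all nonzero. If the $\lambda_i$ are distinct, then $(p,x,r)$ are local coordinates on $\lambda$-space. In them $y=3(x-8)p^3/(x^2r)$, so $\partial_rP=(12-x)y/r\ne0$. Otherwise $\lambda$ is proportional to a permutation of $(1,1,w)$ with $|w|\le2$, and
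\[
 P=\frac{2(w-1)^2(w^2+4w-8)}{(4-w)^2}.
\]
The only zero besides $w=1$ is $2\sqrt3-2$, and it is simple.
\end{proof}

Call a triad \emph{degenerate} if $D>0$, $|J|\le\frac23D$ and $|\Phi|+|G|\le3\eta D$. We write $\nabla_i$ for the gradient in $k_{i+1}$ with $k_i$ held fixed.

\begin{lemma}[Degenerate triads]\label{lem:deg}\leavevmode
\begin{enumerate}
\item[(a)] A degenerate triad satisfies $D\sim NK$, $|J|\lesssim|G|$, and $|\nabla_i\Phi\times\nabla_iJ|\gtrsim N^2$ for some $i$.
\item[(b)] For every $\tau>0$, the degenerate triads with $|\Phi|+|G|\le\tau NK$ are covered by products $B_{1\iota}\times B_{2\iota}\times B_{3\iota}$ of balls of radius $O(\tau N)$ such that
\[
 \sum_\iota\prod_{i=1}^3\norm{f_i}_{L^2(B_{i\iota})}\lesssim\prod_{i=1}^3\norm{f_i}_{L^2(\R^3)}\qquad\text{for all }f_1,f_2,f_3.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: the shape.} Near the equilateral shape we have $n\sim N$ by Lemma~\ref{lem:steep}, so $|\Sigma|\gtrsim1$. Since the $c_i/N$ are small there, \eqref{eq:G} gives $|G|\gtrsim D$. Degenerate triads therefore avoid a fixed neighborhood of that shape. Hence $1-y\sim1$ and $|V|\sim\Omega$.

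Fix the triangle. Let $\xi=\Phi/|V|$ and $\zeta$ be the components of $e_3$ in its plane, along and across $V$. Then $\zeta^2\ge1/2$. By \eqref{eq:G}, $G\cdot\m/D$ is a quadratic form in $(\xi,\zeta)$, and its coefficients are $O(\Omega)$. At $(\xi,\zeta)=(0,1)$ we have $z=\theta c$ with $|\theta|=D/|V|$. Lemma~\ref{lem:curve} yields
\[
 \frac{G\cdot\m}D=\frac{\zeta^2DP}{2(1-y)}+O(|\Phi|),\qquad\text{so}\qquad D|P|\lesssim|G|+|\Phi| .
\]
Thus $P=O(\eta)$. By Lemma~\ref{lem:curve} and compactness, the shape is within $O(|P|)$ of a fixed compact part $Z$ of the regular curve $\{P=0\}$. In particular $D\sim NK$.

\emph{Step 2: the tilt.} If the triad is like, or if $A\le A_0$, then $n\sim N$ by Lemma~\ref{lem:steep}. Lemma~\ref{lem:Sigma} and \eqref{eq:Gcomp} give $|J|\lesssim|G|$. Otherwise $n\gtrsim K$ and $\Phi=\lambda_1(z_1-z_2)+O(nK)$. Then $|z_1-z_2|\lesssim\eta K+n/A$, so $|z_3|\sim n\sim K$. Now $|c_3\kappa_3|\sim N$ and $|c_2\kappa_2|\lesssim K$, and \eqref{eq:Gcomp} again gives $|J|\lesssim|G|$.

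\emph{Step 3: model triads.} For a shape near $Z$, let $(\mathbf k_1,\mathbf k_2,\mathbf k_3)$ be a triad of that shape in the plane $e_2^\perp$, with $|\mathbf k_1|=1$ and $V$ parallel to $e_1$. Locally it depends smoothly on the shape. This remains true at $\epsilon=0$, because there $V$ (unlike case) or $V/\epsilon$ (like case) is analytic and nonzero. The direction of $V$ at $\epsilon=0$ is that of $\mathbf k_1$ or of $\chi\mathbf k_1+\mathbf k_3/\epsilon$, respectively.

If $|\Phi|+|G|\le\tau NK$, then $P$, $\xi$ and $J/D$ are all $O(\tau)$. The triad is therefore within $O(\tau N)$ of a \emph{model triad} $\rho\,U(\mathbf k_1,\mathbf k_2,\mathbf k_3)$. Here the shape lies on $Z$, $\rho\sim N$, and $U$ is an isometry preserving the vertical axis. Three facts hold at each point of $Z$.
\begin{enumerate}
\item[(i)] \emph{Some nonzero $\mathbf k_i$ turns at a nonzero rate along $Z$.} If $\epsilon\ne0$, the law of sines expresses the shape smoothly through the three directions, so these are not all stationary. At $\epsilon=0$, \eqref{eq:corner} shows that $\epsilon$ parametrizes $Z$. The angle between $\mathbf k_1$ and $-\mathbf k_2$ is $\epsilon\sqrt{1-\chi^2}+O(\epsilon^2)$, so one of them turns.
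\item[(ii)] \emph{Two of the $\mathbf k_i^h$ are nonzero.} If $\epsilon\ne0$, this holds because $D\ne0$. At $\epsilon=0$ we have $\chi\ne0$, so $\mathbf k_1=-\mathbf k_2$ is not orthogonal to the direction of $V$.
\item[(iii)] \emph{For some $i$, both $\mathbf k_i^h\ne0$ and $v_{i+1}\ne v_{i+2}$.} At $\epsilon=0$ take $i=1$. Otherwise $\Sigma\ne0$ by Lemma~\ref{lem:Sigma}. The identity $\Sigma k_1^h=\kappa_2(v_1-v_3)^h+\kappa_3(v_1-v_2)^h$ and its cyclic versions show that the $v_i$ are not all equal. So two of their three differences are nonzero, and (ii) applies.
\end{enumerate}
At a model triad, $\nabla_iJ$ is normal to the plane of the triad and has length $|k_i^h|$, while $\nabla_i\Phi=v_{i+1}-v_{i+2}$ lies in that plane. Thus (iii), compactness and the approximation with $\tau\sim\eta$ complete (a).

\emph{Step 4: the cover.} We may assume $\tau\le1$. Cut $Z$ into boundedly many short arcs on which (i) and (ii) hold with fixed indices. On one arc take $\tau$-nets for the shape, for $\rho/N$ and for $U$. Center the balls at the vertices of the resulting model triads.

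For fixed $U$, the balls at the vertex $i$ given by (i) have bounded overlap. Since the vertices sum to zero, so do the products of the other two balls. Cauchy--Schwarz bounds the sum at fixed $U$ by $C\prod_j\norm{f_j}_{L^2(S_{j,U})}$, where $S_{j,U}$ is the union of the balls at vertex $j$. For the two indices in (ii), the sets $S_{j,U}$ have bounded overlap as $U$ varies. A second Cauchy--Schwarz inequality proves (b).
\end{proof}

\section{Trilinear estimates at a fixed time}
The sets and maps below are semialgebraic of bounded complexity. Hence a line meets such a set in $O(1)$ intervals, and a map with nonvanishing Jacobian is $O(1)$-to-one.

\subsection{Two analytic inputs}
We use the following case of Duncan's quasialgebraic Brascamp--Lieb inequality \cite{Dun}. Let $\mathcal V$ be an open set of nonsingular points of a three-dimensional real algebraic variety of bounded degree in a space of fixed dimension. Let $\pi_1,\pi_2,\pi_3$ be affine maps to $\R^2$. Then, for $f_i\ge0$,
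\begin{equation}\label{eq:Duncan}
 \int_{\mathcal V}\prod f_i\circ\pi_i\ \frac{d\sigma}{\mathrm{BL}}\lesssim\prod\norm{f_i}_{L^2}.
\end{equation}
Here $\sigma$ is surface measure. The function $\mathrm{BL}$ is the best constant in $\int\prod f_i\circ d\pi_i\le\mathrm{BL}\prod\norm{f_i}_{L^2}$, with the integral over the tangent space.

\begin{lemma}[Weighted Loomis--Whitney inequality]\label{lem:LW}
Let $e$ be a unit vector and $I$ an interval. Integrating over real triads with the numbers $k_i\cdot e$ fixed, we have
\[
 \int_{\Phi\in I}|G\cdot e|^{1/2}\prod f_i(k_i)\lesssim|I|\prod\norm{f_i}_{L^2(\R^2)} .
\]
If one $f_i$ is supported in a ball of radius $\rho$ in $\R^3$, then, integrating over all real triads,
\[
 \int_{\Phi\in I}|G|^{1/2}\prod f_i(k_i)\lesssim|I|\rho^{1/2}\prod\norm{f_i}_{L^2(\R^3)} .
\]
\end{lemma}
\begin{proof}
Adjoin the $\lambda_i$ as variables. Then $\{\Phi=c,\ G\cdot e\ne0\}$ is a nonsingular open part of the variety $\lambda_i^2=|k_i|^2$, $\sum z_i\lambda_i=c$. Its tangent space consists of the triples in $e^\perp$ with $\sum\dot k_i=0$ and $\sum v_i\cdot\dot k_i=0$. In coordinates on $e^\perp$ dual to $v_1-v_3$ and $v_2-v_3$, the linear inequality is the classical Loomis--Whitney inequality. Changing back, its constant for the measure $\delta(\Phi-c)\,dk_1dk_2$ is $|G\cdot e|^{-1/2}$. The ratio $d\sigma/\mathrm{BL}$ does not depend on how the measure is normalized. Apply \eqref{eq:Duncan} and integrate over $c\in I$.

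For the second estimate, use the first in each coordinate direction $e$, followed by Young's inequality in the variables $k_i\cdot e$.
\end{proof}

The second input is the planar Klein--Gordon decay estimate \cite[Theorem 1(a),(c)]{GPW}. After a smooth cutoff to frequencies $\lesssim\lambda$, where $\lambda\ge1$, the kernel of $e^{it\sqrt{1-\Delta}}$ on $\R^2$ is $O(\lambda^2/|t|)$. By scaling, for $0<|z|\lesssim N'$ the kernel of $e^{itz\sqrt{z^2-\Delta}}$ at frequencies $\lesssim N'$ is
\begin{equation}\label{eq:KG}
 O\big(N'^2\min\{1,(z^2|t|)^{-1}\}\big).
\end{equation}

\subsection{Phase intervals on the lattice}
Fix a triple of blocks, not all slow, and a weight $W\ge0$ on its triads. Let $\tn W$ be the norm of the form $\sum Wf_1(k_1)f_2(k_2)f_3(k_3)$ on $\ell^2\times\ell^2\times\ell^2$. Throughout this section
\[
 M\ge\Lambda/q=n+N^2/q .
\]
Partition $\R$ into intervals $I$ of length $M$. For $\{i,j,l\}=\{1,2,3\}$, let $B_i(W)$ be the best constant in
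\[
 \sum_I\sum_{\Phi\in I}W\,F(k_i,I)f_j(k_j)f_l(k_l)\le B_i(W)\norm F_{\ell^2}\norm{f_j}_{\ell^2}\norm{f_l}_{\ell^2},
\]
and put
\[
 \beta_M(W)=\max_i\sup_{M'\ge M}(MM')^{-1/2}B_i(W\one_{|\Phi|\le M'}).
\]
These quantities are subadditive in $W$, and
\begin{equation}\label{eq:slab}
 \tn{W\one_{|\Phi|\lesssim M}}\lesssim M\beta_M(W)\lesssim\sup_I\tn{W\one_{\Phi\in I}} .
\end{equation}
If $|\Phi|\gtrsim H$ on the support of $W$, then only $M'\gtrsim H$ matters.

To \emph{thicken} a lattice sum, spread each $f_i$ over balls, or horizontal discs, of radius $O(1)$, with twice the radius at one vertex. The sum over a set of triads is then at most a constant times the integral over its $O(1)$ neighborhood. Thickening changes $D,J,G,\Phi$ by $O(N)$. Horizontal thickening changes $\Phi$ by only $O(n)$.

A \emph{fiber} is the set of triads with $k_i$ fixed, all heights $z$ fixed, $\Phi$ in one interval $I$, and $k_1$ in one cube of side $K$.

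\begin{lemma}\label{lem:basic}
We have
\begin{align}
 \tn W^2+B_i(W)^2&\lesssim n_*K^2\sup W^2,\label{eq:Bern}\\
 B_i(W)^2&\lesssim n_*\sup_{\rm fibers}\sum W^2,\label{eq:fiber}\\
 B_i(W)^2&\la n_*M(N_j/n_j)^2\sup W^2\qquad\text{if $j\ne i$ and $b_j$ is fast}.\label{eq:Str}
\end{align}
On the part of a fiber where $|J|\ge D/2$ and $D\ge C_1N$,
\begin{equation}\label{eq:bipolar}
 \sum|J|\lesssim N_jN_lKM/n .
\end{equation}
\end{lemma}
\begin{proof}
Young's inequality in the heights costs $n_*^{1/2}$, so we may fix the heights. Since $|k_1+k_2|\lesssim K$, almost orthogonality localizes $k_1$ and $k_2$ to cubes of side $O(K)$. Now \eqref{eq:fiber} is Cauchy--Schwarz, and \eqref{eq:Bern} follows because a slice of a cube has $O(K^2)$ points.

For \eqref{eq:Str} take $W=1$, thicken horizontally, and apply Cauchy--Schwarz in $(k_i,I)$. This leaves an integral over pairs of triads with the same $k_i$ and $|\Phi-\Phi'|\lesssim M$. Majorize the last condition by a Fej\'er kernel. By Plancherel the integral is at most
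\[
 CM\int_{|t|\le1/M}\norm{U_j(t)U_l(t)}_{L^2(\R^2)}^2\,dt,
\]
where $U_j,U_l$ are the free waves with the thickened Fourier data. Put $U_l$ in $L^\infty_tL^2_x$. By \eqref{eq:KG} and $TT^*$, we have $\norm{U_j}_{L^2_tL^\infty_x}^2\lesssim(N_j/n_j)^2\log(2+n_j^2/M)\norm{f_j}^2$. Finally $n_j^2/M\le q$.

For \eqref{eq:bipolar} thicken horizontally, which preserves $|J|$ up to a constant factor. The map $k_j^h\mapsto(\lambda_j,\lambda_l)$ has Jacobian $|J/(\lambda_j\lambda_l)|$. Its image lies in a square of side $O(K)$. The condition on $z_j\lambda_j+z_l\lambda_l$ also confines it to a strip of width $O(M/n)$.
\end{proof}

\subsection{The main trilinear estimate}
\begin{proposition}\label{prop:static}
Let $\varrho\ge n_*$ and $W\lesssim D/N$. Suppose that $W\lesssim\varrho+|\Phi|/N$ wherever $|J|\le D/2$ and $|\Phi|\le\eta D$. Then
\begin{equation}\label{eq:static}
 \beta_M(W)^2\la\frac{NK\varrho}{n^2}\Big(1+\frac{\min\{\varrho,K\}}{M^{1/2}}\Big).
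\end{equation}
If $N^2\le qn$, then also
\begin{equation}\label{eq:resonant}
 \tn{W\one_{|\Phi|\le12n}}\la N\varrho^{1/2}.
\end{equation}
\end{proposition}
\begin{proof}
We divide the triads into five regions, each excluding the earlier ones. On the first four we show $\beta_M^2\la NK\varrho/n^2$. By \eqref{eq:slab} with $M\sim n$, this gives both assertions there. Put $H=M+N$, so that $H/M\lesssim N/n$.

\emph{Region 1: $D\le C_1N$.} Here $W\lesssim1$, and \eqref{eq:Bern} gives $\beta_M^2\lesssim n_*K^2/n^2$.

\emph{Region 2: $|J|\ge D/2$.} Here $W^2\lesssim K|J|/N$ and $K\gtrsim C_1$. Where $|\Phi|\ge\eta_0nK/2$, \eqref{eq:fiber} and \eqref{eq:bipolar} give $B_i^2\lesssim n_*NK^2M/n$, and $M'\gtrsim nK$. On the rest, thicken horizontally. Lemma~\ref{lem:Sigma} and \eqref{eq:Gcomp} give $W^2\lesssim NKn^{-2}|G\cdot e_3|$. Apply Lemma~\ref{lem:LW} with $e=e_3$, Young's inequality in the heights, and \eqref{eq:slab}. Both parts have $\beta_M^2\lesssim n_*NK/n^2$.

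\emph{Region 3: $|\Phi|\ge\eta\min\{D,N\varrho\}$.} The hypotheses give $W\lesssim|\Phi|/N$ and $W\lesssim K$. So $W^2\lesssim KM'/N$ when $|\Phi|\le M'$. Use \eqref{eq:Str} with a fast vertex $j\ne i$ such that $n_j\sim n$.

From now on $W\lesssim\min\{D/N,\varrho\}\lesssim\bar\varrho:=\min\{\varrho,K\}$, and we thicken in all three directions. The phase then ranges over an interval of length $O(H)$.

\emph{Region 4: $|G|\ge\eta D$.} Here $W^2\lesssim\varrho|G|/N$, also after thickening. Lemma~\ref{lem:LW} with $\rho\sim K$ gives $\beta_M^2\lesssim(\varrho K/N)(H/M)^2$.

\emph{Region 5: the rest.} The thickened triads are degenerate. Consider the integral with weight one over such triads in a product of three balls of radius $\rho$. For $g>0$ its squared norm is
\begin{equation}\label{eq:two}
 O(H^2\rho/g)\ \text{ on }\{|G|\ge g\},\qquad O(H\rho g/N^2)\ \text{ on }\{|G|\le g\}.
\end{equation}
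The first bound is Lemma~\ref{lem:LW}. For the second, split according to the index $i$ in Lemma~\ref{lem:deg}(a), and fix $k_i$. Use $\Phi$, $J=O(g)$ and one Cartesian coordinate as variables for $k_{i+1}$. The admissible $k_{i+1}$ have volume $O(Hg\rho/N^2)$, and Cauchy--Schwarz applies.

Take $g=g_0:=NH^{1/2}$ and, by almost orthogonality, $\rho\sim K$. Then
\[
 \beta_M^2\lesssim\frac{\bar\varrho^2H^{3/2}K}{NM^2}\lesssim\frac{NK\bar\varrho^2}{n^2M^{1/2}},
\]
which proves \eqref{eq:static}.

For \eqref{eq:resonant} we have $H\sim N\le q$, and $|\Phi|\lesssim N\le g_0$ after thickening. Split into $\{|G|\le g_0\}$ and $O(\log q)$ sets $\{|G|\sim g\}$ with $g\ge g_0$. On each set Lemma~\ref{lem:deg}(b), with $\tau\sim g/(NK)$, lets us take $\rho\sim g/K$. The corresponding bound in \eqref{eq:two} is then $O(N^2/K)$. It remains to note that $\bar\varrho NK^{-1/2}\le N\varrho^{1/2}$.
\end{proof}

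\subsection{Bounds for the physical coefficient}
An \emph{interaction} is a triple of blocks with an output vertex $o$. In this subsection the blocks are not all slow. An interaction is a \emph{drift} if $A\ge A_0^2$, $o\ne3$, and $b_1,b_2$ are not fast blocks of opposite helicity. A drift is of
\begin{itemize}
\item type I if $n_3<A_0n/A$;
\item type II if $n_3\ge A_0n/A$ and $b_3$ is fast;
\item type III if $n_3\ge A_0n/A$ and $b_3$ is slow.
\end{itemize}
In types I and III the blocks $b_1,b_2$ are fast, $n_1\sim n_2\sim n$, and $|z_3|\lesssim n/A$. If the interaction is not a drift, then \eqref{eq:size} and Lemma~\ref{lem:steep} show that Proposition~\ref{prop:static} applies to $W=|\mathsf C|$ with $\varrho=n_o$. It always applies to $W=D/N$ with $\varrho=n$.

\begin{proposition}\label{prop:coef}
For a drift of type II we have $|\Phi|>12n$ and
\begin{equation}\label{eq:II}
 \beta_M(|\mathsf C|)^2\la\frac{n_*}{n_3}NK\min\Big\{\frac1{n_3},\frac KM\Big\}.
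\end{equation}
For every interaction other than a drift of type III,
\begin{equation}\label{eq:U}
 \beta_M(|\mathsf C|)^2\la\frac{n_o}nNK\min\Big\{\frac KM,\frac1{(\gamma M)^{1/2}}\Big\}.
\end{equation}
In type III, \eqref{eq:U} holds with $D/N$ in place of $|\mathsf C|$.
\end{proposition}
\begin{proof}
\emph{No drift, and the weight $D/N$ in type III.} Use \eqref{eq:static} with $\varrho=n_o$. If $\min\{n_o,K\}\ge M^{1/2}$, it gives $\beta_M^2\la(n_o/n)NKM^{-1/2}$, which implies \eqref{eq:U}. Otherwise \eqref{eq:static} and \eqref{eq:Bern} give
\[
 \beta_M^2\la\frac{n_o}n\,\frac{NK}n\min\Big\{1,\Big(\frac{nK}M\Big)^2\Big\}.
\]
The minimum is at most $nK/M$ and at most $(nK/M)^{1/2}$, and $K/n\le1/\gamma$.

\emph{Type I.} By Lemma~\ref{lem:steep}, \eqref{eq:static} applies to $D/N$ with $\varrho=A_0n/A$. Since $|\mathsf C|\lesssim AD/N$, we get
\[
 \beta_M^2\la\frac{N^2}n\Big(1+\frac n{AM^{1/2}}\Big).
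\]
Next fix $k_1$ and count the $k_3$ with $\Phi\in I$. If $n/N$ is small, then $|v_2^h-v_3^h|\gtrsim n$, and the count is $O(n_3KM/n)$. Otherwise $M\gtrsim N$ and $|(v_2-v_3)\cdot e_3|\gtrsim N$. In both cases the count is $O(K^2M/N)$. Hence $\beta_M^2\lesssim NK^2/M$ by \eqref{eq:slab}. As $\gamma\sim n/N$, the geometric mean of $N^2/n$ and $NK^2/M$ is comparable to $NK(\gamma M)^{-1/2}$. This proves \eqref{eq:U}.

\emph{Type II.} We use only $|\mathsf C|\lesssim D/K$. The sign of a slow vertex does not affect $\Phi$, so we may regard the triad as like. By \eqref{eq:phase}, $|\Phi|\gtrsim n_3N\ge A_0nK$. Thus $|\Phi|>12n$ and $M'\gtrsim n_3N$. Now \eqref{eq:Bern} gives the second entry in \eqref{eq:II}. For the first entry we need
\[
 B_i^2\la n_*N^2KM/n_3 .
\]
Suppose $i=3$. Since $n\le N/A_0$, we have $|k_1^h|\sim N$. Hence
\[
 v_1^h-v_2^h=-\sigma_1z_3k_1^h/|k_1|+O(n/A)
\]
has length $\gtrsim n_3$. A fiber therefore has $O(KM/n_3)$ points, and \eqref{eq:fiber} applies.

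Suppose $i\ne3$. Where $D\le C_1n_3N$, use \eqref{eq:Str} with $j=3$ to get $B_i^2\la n_*N^2M$. Elsewhere $|J|\ge D/2$, because $|\m^h|\lesssim n_3N$. There $|\mathsf C|^2\lesssim N|J|/K$, and we use \eqref{eq:fiber} and \eqref{eq:bipolar} with $N_jN_l\le NK$.

Finally, $n_*/n_3\lesssim n_o/n$, since $n_o\sim n$ or $n_3\sim n$. Also $\gamma\sim n_3/K$. So \eqref{eq:U} follows from \eqref{eq:II} by a geometric mean.
\end{proof}

\section{Time oscillation and frequency weights}
\subsection{From fixed time to space-time}
For a profile $a:\R\to\ell^2(b)$ define
\[
 [a]_b=\sup_{0<h\le1/\Lambda_b}h^{-1/2}\norm{a(\cdot+h)-a}_{L^2\ell^2},\qquad
 \norm a_b=\norm a_{L^\infty\ell^2}+N_b\norm a_{L^2\ell^2}+[a]_b .
\]
Let $Q_{\le L}$ be a smooth cutoff to time frequencies of modulus at most $2L$, equal to one up to $L$. Put $Q_L=Q_{\le L}-Q_{\le L/2}$. Plancherel's theorem with $h=1/L$ gives
\begin{equation}\label{eq:mod}
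 \norm{Q_La}_{L^2\ell^2}\lesssim L^{-1/2}[a]_b,\qquad
 \norm{\partial_tQ_{\le L}a}_{L^2\ell^2}\lesssim L^{1/2}[a]_b\qquad(L\ge\Lambda_b).
\end{equation}
For an interaction, and profiles with $\norm{a_i}_{b_i}\le1$, put
\[
 \cT=\int_\R\sum\mathsf Ce^{iq\Phi t}a_1a_2a_3\,dt .
\]
Let $\cT^0$ be the same expression with each $a_i$ replaced by $Q_{\le\Lambda}a_i$. Only triads with $|\Phi|\le6\Lambda/q$ contribute to it. If the blocks are not all slow, set
\[
 \beta=\sup_{M\ge\Lambda/q}\beta_M(|\mathsf C|),\qquad
 \Theta=\frac{\Lambda^{1/2}}{qN}\sim\frac1q+\frac{n^{1/2}}{q^{1/2}N}.
\]

\begin{lemma}\label{lem:transfer}
If the blocks are not all slow, then $|\cT-\cT^0|\la\beta\Theta$. If moreover $N^2\ge qn$, or if $\norm{a_o}_{L^2\ell^2}\lesssim\Lambda^{-1/2}$, then $|\cT^0|\lesssim\beta\Theta$.
\end{lemma}
\begin{proof}
Decompose in time frequency. Each term of $\cT-\cT^0$ has a factor $Q_{L'}a_i$ of largest time frequency $L'>\Lambda$. The other two factors can be grouped in one of two ways. Either they are $Q_{\le\Lambda}a_j$ and $Q_{\le\Lambda}a_l$, and we put $L=\Lambda$. Or one is $Q_La_j$ with $\Lambda<L\le L'$, and the other is $Q_{\le L}a_l$ or $Q_{\le L/2}a_l$. The product of their $\ell^2$ norms is $O(N^{-1})$ in $L^2_t$ in the first case, since one of them has frequency $\sim N$. In the second case it is $O(L^{-1/2})$.

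Take $M=L/q$ and $M'=6L'/q$. Only triads with $|\Phi|\le M'$ contribute. Those with $\Phi\in I$ see only the time frequencies of $Q_{L'}a_i$ within $4L$ of $-qI$. Call that part $F(t,k_i,I)$. The frequency ranges have bounded overlap, so $\norm F_{L^2\ell^2}\lesssim L'^{-1/2}$. Apply the definition of $\beta_M$ at each time and integrate. The term is at most
\[
 C\beta q^{-1}L^{1/2}N^{-1}\quad\text{or}\quad C\beta q^{-1},
\]
respectively. Both are $O(\beta\Theta)$.

There are $O(\log^2q)$ terms with $L'\lesssim qN^2$. Since $|\Phi|\lesssim N^2$, the others vanish unless $L\sim L'$. By \eqref{eq:slab} they are $O(\beta N^2/L')$, and their sum is $O(\beta/q)$.

For $\cT^0$, \eqref{eq:slab} bounds the fixed-time norm by $C\beta\Lambda/q$. The time integration contributes $N^{-2}$, or $\Lambda^{-1/2}N^{-1}$ under the second hypothesis.
\end{proof}

\subsection{The weights}
We assign to each block an allowed size $E_b=\min\{q^{1/3},\widehat E_b\}$. For a fast block,
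\[
 \widehat E_b^2=q^{4/3}n_b/N_b^2+q/N_b .
\]
For a slow block, $\widehat E_b$ is given by the following table.
\[
\begin{array}{l|ccc}
 &N_b\le q^{1/2}&q^{1/2}\le N_b\le q&N_b\ge q\\\hline
 \text{horizontal}&q^{1/2}/N_b&1&(q/N_b)^{1/2}\\
 \text{vertical}&q^{1/3}&(q/N_b)^{2/3}&(q/N_b)^{1/2}
\end{array}
\]
For each slow polarization, $E_b$ is nonincreasing and $N_bE_b$ is nondecreasing in $N_b$. The horizontal $E_b$ is at most the vertical one. For fast blocks a geometric mean gives
\begin{equation}\label{eq:gm}
 N_bE_b^2\lesssim qn_b^{1/2}.
\end{equation}
For an interaction with output $o$ and inputs $j,l$, put $\cE=E_o/(E_jE_l)$.

\begin{lemma}\label{lem:weights}
If the blocks are not all slow, then $\beta\Theta\la\cE$.
\end{lemma}
\begin{proof}
All our bounds for $\beta_M$ are nonincreasing in $M$. We evaluate them at $M=\Lambda/q$, where $\Theta^2=M/(qN^2)$. By \eqref{eq:Bern}, a weight $W$ contributes to $\beta\Theta$ at most
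\begin{equation}\label{eq:crude}
 CK\Lambda^{-1/2}N^{-1}\sup W .
\end{equation}

\emph{Case 1: fast output, a fast input $j$ with $N_j\sim N$, and no drift of type III.} Here $E_j/E_o\lesssim(n/n_o)^{1/2}$. Since $M/\gamma\le N+N^2/(q\gamma)$, \eqref{eq:U} gives
\[
 (\beta\Theta E_j/E_o)^2\la q^{-1}\min\{K,\ K^{1/2}+K(q\gamma)^{-1/2}\}.
\]
It therefore suffices to show that
\[
 E_l^2\lesssim q/K+\min\{qK^{-1/2},\ q^{3/2}\gamma^{1/2}/K\}.
\]
If $b_l$ is fast, this follows from $E_l^2\le q/K+\min\{q^{2/3},q^{4/3}\gamma/K\}$. If $b_l$ is slow and $K\ge q$, then $E_l^2\le q/K$. If $b_l$ is slow and $K\le q$, then
\[
 E_l^2\le\min\{q^{2/3},(q/K)^{4/3}\}\le\min\{qK^{-2/3},(q/K)^{3/2}\},
\]
and we use $\gamma\ge1/K$.

\emph{Case 2: a drift of type III.} Here $E_1\sim E_2$, so we need $E_3\beta\Theta\la1$. If $b_3$ is horizontal, use \eqref{eq:crude} with $|\mathsf C|\lesssim N$ and $KE_3\le K+q^{1/2}$. If $b_3$ is vertical, take $o=1$, the other choice being symmetric. The advective form of the nonlinearity gives
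\[
 |\mathsf C|\lesssim|z_2|+|h_2\cdot k_3|\lesssim n+D/N .
\]
The weight $D/N$ is treated as in Case 1. Since $n\le A$, the weight $n$ contributes $O(q^{-1/2})$ by \eqref{eq:crude}, while $E_3\le q^{1/3}$.

\emph{Case 3: the remaining fast outputs.} These are drifts of type II with a slow input $j\ne3$. So $n_*=1$ and $n_3=n_o=n$. If $N\ge q$, then $E_j\lesssim E_o$, and the argument of Case 1 applies. If $N\le q$, then \eqref{eq:II} gives $\beta\la(NK)^{1/2}/n$. With \eqref{eq:gm} we obtain
\[
 E_3\beta\Theta\la(N/q)^{1/2}+N^{-1/2},\qquad E_j/E_o\lesssim1+E_j(N/q)^{1/2}.
\]
The product is $\la1+E_j(N/q+q^{-1/2})\lesssim1$.

\emph{Case 4: slow output.} Both inputs are fast, with $n_j=n_l=n$. We have $\beta\la(NK)^{1/2}/n$, by \eqref{eq:static} with $\varrho=1$ or by \eqref{eq:II}. By \eqref{eq:gm}, $E_jE_l\lesssim qn^{1/2}(NK)^{-1/2}$. Hence
\[
 E_jE_l\beta\Theta\la n^{-1/2}+q^{1/2}/N .
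\]
For $N\le q^{1/2}$, the bound $E_jE_l\le q^{2/3}$ also gives $E_jE_l\beta\Theta\la q^{1/6}$. For $N\ge q$ we have $\Theta\sim1/q$, so the term $q^{1/2}/N$ can be omitted. In that range \eqref{eq:crude} gives the further bound $qn^{1/2}/N$, and the geometric mean of the two bounds is $(q/N)^{1/2}$. In every range we have obtained the horizontal size at frequency $N$, which is at most $E_o$.
\end{proof}

Call $a_o$ \emph{short} if $\norm{a_o}_{L^2\ell^2}\lesssim\Lambda_{b_o}^{-1/2}$.

\begin{proposition}[Estimate for one interaction]\label{prop:block}\leavevmode
\begin{enumerate}
\item[(a)] If all blocks are slow, then $|\cT|\lesssim\cE$, provided that $N\gtrsim q^{1/2}$ or $a_o$ is short.
\item[(b)] Otherwise $|\cT-\cT^0|\la\cE$. Moreover $|\cT^0|\la\cE$ if $N^2\ge qn$, or the output is slow, or $a_o$ is short.
\item[(c)] Let $N^2<qn$ and let the output be fast. For a drift of type II, $\cT^0=0$. If there is no drift, then $|\cT^0|\la\widehat E_o/(E_jE_l)$. For types I and III this bound holds when $\mathsf C$ is replaced by any coefficient that is $O(D/N)$.
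\end{enumerate}
In all cases $|\cT|+|\cT^0|\lesssim q^2(n_*/N)^{1/2}\cE$.
\end{proposition}
\begin{proof}
(a) Consider each ordering of the inputs separately. The advecting input $j$ must be horizontal, and the advected input $l$ has the polarization of the output. The coefficient is $O(\min\{N_l,N_o\})$. Monotonicity gives $\min\{N_l,N_o\}E_l\le N_oE_o$, and $KE_j\le N+q^{1/2}$. By Young's inequality the fixed-time norm is $O(N(N+q^{1/2})\cE)$. The time integration contributes $N^{-2}$, and also $q^{-1/2}N^{-1}$ if $a_o$ is short.

(c) Only $|\Phi|\le12n$ contributes, so type II is excluded by Proposition~\ref{prop:coef}. In the other cases \eqref{eq:resonant} bounds the fixed-time norm by $Nn_o^{1/2}$, up to logarithms. Thus
\[
 |\cT^0|\la n_o^{1/2}/N\le q^{-2/3}\widehat E_o\le\widehat E_o/(E_jE_l).
\]

(b) By Lemmas~\ref{lem:transfer} and~\ref{lem:weights}, it remains to treat $\cT^0$ when $N^2<qn$. If the output is slow, then $|\mathsf C|\lesssim|\Phi|/n$ by \eqref{eq:phase}--\eqref{eq:size}. Integrate by parts in time, and use \eqref{eq:Bern} and \eqref{eq:mod}. This gives
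\[
 |\cT^0|\lesssim\frac K{qn}\,\frac{\Lambda^{1/2}}N\le\frac{(NK)^{1/2}}n\,\Theta .
\]
Here $N<q$, and the right side was bounded in Case 4 above.

Now let the output be fast and $a_o$ short. For drifts of types I and III we have $\Lambda_{b_o}\sim\Lambda$, so Lemma~\ref{lem:transfer} applies. If there is no drift, \eqref{eq:resonant} gives $|\cT^0|\la q^{-1/2}\le q^{1/3}/(E_jE_l)$. Combine this with (c).

Finally, Young's inequality gives $|\cT|+|\cT^0|\lesssim Kn_*^{1/2}/N$. Since $N_b^{-1/2}\lesssim E_b\lesssim qN_b^{-1/2}$ for all blocks, we have $\cE\gtrsim q^{-2}K^{1/2}$.
\end{proof}

\section{Weighted energies and global regularity}
Let $u$ be the Galerkin solution on a ball of frequencies. All estimates will be independent of that ball. Let $a$ be its profile on $[0,T]$, extended by zero, and let $a_b$ be the part in the block $b$. Define
\[
 \norm u_*^2=\sum_bE_b^{-2}\norm{u_b}_0^2,\qquad
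 X^2=\sum_bE_b^{-2}\norm{a_b}_b^2,\qquad
 \delta_T^2=\norm{u(0)}_*^2+\int_0^T\big\||\nabla|^{-1}f\big\|_*^2 .
\]

\begin{proposition}[A priori inequality]\label{prop:apriori}
We have $X^2\la\delta_T^2+X^3$.
\end{proposition}
\begin{proof}
\emph{Summation.} Test the nonlinearity against a profile with blocks $E_b^{-2}g_b$, where $\norm{g_b}_b\lesssim\norm{a_b}_b$. Put $X_b=\norm{a_b}_b/E_b$. Suppose that an interaction satisfies the bound $\la\cE$, and write $N/n_*=2^m$. By Proposition~\ref{prop:block} it contributes at most
\[
 C\min\{\log^Cq,\ q^22^{-m/2}\}X_{b_1}X_{b_2}X_{b_3}.
\]
For given $N$ and $m$ there are $O((1+m)^4)$ interactions. Moreover $X_{b_1}X_{b_2}X_{b_3}\le X\sum_{N/2\le N_b\le N}X_b^2$. Hence all such interactions together contribute $\la X^3$. The same holds for time integrals over $[0,t]$, with $t\le T$ depending on the output block. Indeed, restriction to $[0,t]$ increases $\norm\cdot_b$ by at most a constant factor.

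\emph{Energy norms for $N_b\ge q$.} Use the energy identity of each block, multiplied by $E_b^{-2}$, up to a time where $\norm{a_b(t)}_{\ell^2}$ is largest and up to time $T$. Every interaction involved has $N\ge q$, so $N^2\ge qn$. Proposition~\ref{prop:block}(a),(b) gives
\begin{equation}\label{eq:energy}
 \sum_bE_b^{-2}\big(\norm{a_b}_{L^\infty\ell^2}^2+N_b^2\norm{a_b}_{L^2\ell^2}^2\big)\la\delta_T^2+\delta_TX+X^3
\end{equation}
for the sum over these blocks.

\emph{Energy norms for $N_b<q$.} There are $O(\log^2q)$ such blocks, so it suffices to bound each of them by the right side of \eqref{eq:energy}. We have $E_b^{-2}\le q^{-2/3}+\widehat E_b^{-2}$. The weight $q^{-2/3}$ is handled by the kinetic energy identity, in which the nonlinearity cancels.

For the other weight, define $w(k)$ by the formulas for $\widehat E_b^{-2}$, with $|k|,|z|$ in place of $N_b,n_b$. Use the energy identity with weight $w$ separately for the horizontal slow, vertical slow and fast modes.

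For the two slow energies, consider the purely slow triples with $2N\le q^{1/2}$. Their total contribution is zero. For the horizontal part, $w=|k|^2/q$ there, and this is the two-dimensional enstrophy identity for a truncated field. For the vertical part, $w$ is constant there, and transport is skew-symmetric. All other interactions are covered by Proposition~\ref{prop:block}(a),(b).

For the fast energy the test profile has size $\widehat E_o^{-2}\le(E_o\widehat E_o)^{-1}$. The bound in Proposition~\ref{prop:block}(c) is therefore sufficient. Only the terms $\cT^0$ of drifts of types I and III with $N^2<qn$ remain. Pair the terms with outputs $1$ and $2$, which carry the same cutoff $Q_{\le\Lambda}$. By \eqref{eq:coef} their combined coefficient is
\[
 \tfrac12\det(h_1,h_2,h_3)\big(c_1w(k_1)+c_2w(k_2)\big).
\]
Here $|c_1+c_2|=|c_3|\lesssim K$. Also $|w(k_1)-w(k_2)|\lesssim w(k_1)/A$, because $|k_3|\lesssim N/A$ and $|z_3|\lesssim n/A$. By \eqref{eq:size} the combined coefficient is $O(\widehat E_o^{-2}D/N)$, and Proposition~\ref{prop:block}(c) applies. Thus \eqref{eq:energy} holds for the sum over all blocks.

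\emph{Time regularity.} For each block choose $h\le1/\Lambda_b$ that attains $[a_b]_b$ up to a factor two. Put
\[
 g_b(s)=h^{-1}\int_{s-h}^s\big(a_b(t+h)-a_b(t)\big)\,dt .
\]
Then $\norm{g_b}_b\le2\norm{a_b}_b$ and $\norm{g_b}_{L^2\ell^2}\le\Lambda_b^{-1/2}[a_b]_b$. So $g_b$ is short after normalization. Fubini's theorem gives
\[
 h^{-1}\norm{a_b(\cdot+h)-a_b}_{L^2\ell^2}^2=\int\langle da_b,g_b\rangle .
\]
Insert the equation for $da_b$, including the jumps at $0$ and $T$. The jumps and the viscous term are bounded by the energy norms in \eqref{eq:energy}. After multiplication by $E_b^{-2}$ and summation, the force contributes $O(\delta_TX)$. The nonlinearity contributes $\la X^3$, by Proposition~\ref{prop:block}(a),(b). Hence $X^2\la\delta_T^2+\delta_TX+X^3$, and Young's inequality removes the middle term.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:fine} and~\ref{thm:cubic}]
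Write Proposition~\ref{prop:apriori} as $X^2\le\mathsf L(\delta_T^2+X^3)$, with a large integer $\mathsf L\le C\log^Cq$. The Galerkin profile is $H^1$ in time. So $X$ is continuous in $T>0$, and $\limsup_{T\to0}X\lesssim\norm{u(0)}_*$. By continuity,
\begin{equation}\label{eq:boot}
 X^2\le2\mathsf L\delta_T^2\qquad\text{whenever $\mathsf L^{3/2}\delta_T$ is small.}
\end{equation}

Every block satisfies $E_b^{-1}\lesssim q^{-1/3}+(N_b/q)^{1/2}$, with an additional term $(N_b/q^{1/2})^s$ for horizontal slow blocks. Hence $\norm{u_0}_*$, and the force norm over any unit interval, are at most
\[
 \delta:=C\big(q^{-1/3}\mu_0+q^{-1/2}\mu_{1/2}+q^{-s/2}\bar\mu_s\big)\lesssim(R/q)^{1/4}.
\]
The hypothesis of Theorem~\ref{thm:fine} makes $\mathsf L^2\delta$ as small as we wish.

Suppose that $\norm{u(t_0)}_*^2\le8\mathsf L\delta^2$, as holds at $t_0=0$. Apply \eqref{eq:boot} from time $t_0$ with $T=8\mathsf L$. Then $\delta_T^2\le16\mathsf L\delta^2$, and
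\[
 \int_{t_0}^{t_0+T}\norm u_*^2\le X^2\le32\mathsf L^2\delta^2 .
\]
So some $t_1\in[t_0+T/2,t_0+T]$ again has $\norm{u(t_1)}_*^2\le8\mathsf L\delta^2$, and we iterate. Since $E_b\lesssim qN_b^{-1/2}$, both $\norm{u(t)}_{1/2}$ and $\int_t^{t+1}\norm u_{3/2}^2$ are bounded, uniformly in $t$ and in the Galerkin cutoff.

By interpolation $\int_t^{t+1}\norm u_1^4$ is bounded. Thus $\partial_tu$ is bounded in $L^2_{\rm loc}H^{-1/2}$. The Aubin--Lions lemma gives a solution of \eqref{eq:main} with these bounds, and it is continuous in $H^{1/2}$. The difference $U$ of two strong solutions satisfies $(\norm U_0^2)'\lesssim\norm u_1^4\norm U_0^2$, which gives uniqueness.

The odd term cancels in every Sobolev energy. The Galerkin solutions therefore satisfy the usual inequalities
\[
 (\norm u_1^2)'+\norm u_2^2\lesssim\norm u_1^6+\norm f_0^2,\qquad
 (\norm u_2^2)'+\norm u_3^2\lesssim\norm u_2^4+\norm f_1^2 .
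\]
If $\mu_2<\infty$, apply the uniform Gronwall lemma to the first and then to the second. This gives the $H^2$ and $H^3$ bounds. Continuity in $H^2$ follows because $\partial_tu\in L^2_{\rm loc}H^1$.

This proves Theorem~\ref{thm:fine}. Theorem~\ref{thm:cubic} follows on applying it with the index $\min\{s,2/3\}$.
\end{proof}

\section{Failure below the critical regularity}
We prescribe a concentrating velocity and read off the force. For $\alpha=0$, Galdi and Gazzola \cite{GG} study blowup caused by rough forces in much greater detail.

\begin{proof}[Proof of Proposition~\ref{prop:fail}]
We may assume $0\le s<1/2$. Let $U=\curl\Psi\ne0$, where $\Psi$ is smooth and compactly supported in $(0,1)\times\R^3$. For large $j_0$ put
\[
 u(t,x)=\sum_{j\ge j_0}j2^jU\big(4^j(t-t_j),2^jx\big),\qquad t_j=1-4^{1-j}.
\]
The terms fit in the torus and have disjoint time supports. Define $f$ by \eqref{eq:main} for $t<1$, and put $f=0$ afterwards. On the $j$th time interval, $\norm f_{-1}\le Cj^22^{j/2}$ and $\norm f_0\le Cj^22^{3j/2}$, with $C$ depending on $U,\nu,\alpha$. Interpolation gives
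\[
 \int_0^\infty\norm f_{s-1}^2\le C\sum_{j\ge j_0}j^42^{j(2s-1)},
\]
which tends to zero as $j_0\to\infty$. By uniqueness, a strong solution must equal $u$ on $[0,1)$. But $\norm{u(t)}_{L^3}$, and hence $\norm{u(t)}_{1/2}$, is unbounded there.
\end{proof}

\section{Conclusion}
On every rectangular torus, the odd viscosity needed for global regularity is at most polynomial in $\mu_s$ for each $s\ge1/2$, and this range of $s$ is optimal for the forced problem. For $s\ge2/3$ the degree is three, up to logarithms. It remains open whether $\mu_0^3$ and $\bar\mu_s^{2/s}$ can be removed from Theorem~\ref{thm:fine}, which would leave a quadratic threshold in the critical norm.

\begin{thebibliography}{99}
\bibitem{BMN} A. Babin, A. Mahalov and B. Nicolaenko, \emph{Global regularity of 3D rotating Navier--Stokes equations for resonant domains}, Indiana Univ. Math. J. 48 (1999), 1133--1176.
\bibitem{BHT} I. Bejenaru, S. Herr and D. Tataru, \emph{A convolution estimate for two-dimensional hypersurfaces}, Rev. Mat. Iberoam. 26 (2010), 707--728.
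\bibitem{BCW} J. Bennett, A. Carbery and J. Wright, \emph{A non-linear generalisation of the Loomis--Whitney inequality and applications}, Math. Res. Lett. 12 (2005), 443--457.
\bibitem{Bou} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I}, Geom. Funct. Anal. 3 (1993), 107--156.
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation}, Math. Res. Lett. 9 (2002), 659--682.
\bibitem{deWit} X. M. de Wit, M. Fruchart, T. Khain, F. Toschi and V. Vitelli, \emph{Pattern formation by turbulent cascades}, Nature 627 (2024), 515--521.
\bibitem{Dun} J. Duncan, \emph{An algebraic Brascamp--Lieb inequality}, J. Geom. Anal. 31 (2021); arXiv:2001.03141.
\bibitem{GG} G. P. Galdi and F. Gazzola, \emph{Blow-up and uniqueness of Leray--Hopf solutions to forced Navier--Stokes equations}, arXiv:2606.15189.
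\bibitem{Gal} I. Gallagher, \emph{Applications of Schochet's methods to parabolic equations}, J. Math. Pures Appl. 77 (1998), 989--1054.
\bibitem{GPW} Z. Guo, L. Peng and B. Wang, \emph{Decay estimates for a class of wave equations}, J. Funct. Anal. 254 (2008), 1642--1660; arXiv:0802.3167.
\bibitem{IKT} A. D. Ionescu, C. E. Kenig and D. Tataru, \emph{Global well-posedness of the KP-I initial-value problem in the energy space}, Invent. Math. 173 (2008), 265--304.
\bibitem{KS} S. Kinoshita and R. Schippa, \emph{Loomis--Whitney-type inequalities and low regularity well-posedness of the periodic Zakharov--Kuznetsov equation}, J. Funct. Anal. 280 (2021); arXiv:2003.02694.
\bibitem{KY} N. Kishimoto and T. Yoneda, \emph{Global solvability of the rotating Navier--Stokes equations with fractional Laplacian in a periodic domain}, Math. Ann. 372 (2018), 743--779.
\bibitem{LR} Z. Lei and X. Ren, \emph{A simplified proof of finite-time blowup of Navier--Stokes with smooth forcing}, arXiv:2611.41379.
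\bibitem{LLS} J. Li, Y. Li and H.-Y. Sun, \emph{Quantitative global regularity for Navier--Stokes equations with odd viscosity on the cubic three-torus}, arXiv:2611.12862.
\bibitem{OAI} OpenAI, \emph{Finite time blowup for Navier--Stokes}, manuscript, September 2026.
\bibitem{Wal} F. Waleffe, \emph{The nature of triad interactions in homogeneous turbulence}, Phys. Fluids A 4 (1992), 350--363.
\end{thebibliography}
\end{document}
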